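\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathbf m}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ev}{\mathbb E^\vee}
\newcommand{\Cone}{\mathbf C}
\newcommand{\DRL}{\operatorname{DRL}}
\newcommand{\DRC}{\overline{\operatorname{DRC}}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rub}{\mathrm{rub}}
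\newcommand{\out}{\mathrm{out}}
\newcommand{\ab}{\mathrm{ab}}

\title{The normal cone of the double ramification locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmes and Schmitt proved that the double ramification cycle is a weighted sum of strata of $k$-differentials, provided that $k\geq 1$ and that some order is negative or not divisible by $k$. We remove both hypotheses. For every $k$ and every signature we determine the components of the normal cone of the double ramification locus and their multiplicities. We do the same on the rubber space, which computes the logarithmic double ramification cycle. For $k=0$ we obtain a new formula for the double ramification cycle in terms of Hurwitz loci. The proofs rest on explicit equations for the locus at each of its points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

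\section{Introduction}

Fix integers $g\geq0$, $n\geq1$ and $k$ with $2g-2+n>0$, and a vector $\m\in\Z^n$ with sum $k(2g-2)$. The locus
\[
\cH^k_g(\m)=\Big\{(C,p_1,\dots,p_n):\ \omega_C^{\otimes k}\cong\cO_C\big(\textstyle\sum m_ip_i\big)\Big\}\subset\mathcal M_{g,n}
\]
is a stratum of $k$-differentials when $k\geq1$, and a Hurwitz locus when $k=0$. Holmes \cite{Hol} attached to it a class $\DRC\in A^g(\Mbar_{g,n})$, the double ramification cycle, by extending the Abel--Jacobi section over a birational model of $\Mbar_{g,n}$. This class is given by Pixton's formula \cite{JPPZ,BHPSS}. Its relation to the strata themselves, with weights proposed in \cite{FP,Sch}, is the main theorem of Holmes and Schmitt.

\medskip
\noindent\textbf{Theorem} (\cite[Theorem 1.2]{HS})\textbf{.}
\emph{Suppose that $k\geq1$ and that some $m_i$ is negative or not divisible by $k$. Then $\DRC$ is, as a cycle, the sum of the components of the space $\widetilde{\cH}^k_g(\m)$ of twisted differentials, where a component with generic graph $\Gamma$ and twist $I$ has weight $\prod_eI(e)/k^{\#V(\Gamma)-1}$.}
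\medskip

The hypotheses ensure that the intersection defining $\DRC$ has the expected dimension. They exclude the holomorphic signatures and the classical case $k=0$, and both are left open in \cite[\S1.5]{HS}. In this paper we extend the theorem, still as an equality of cycles, to all $k$ and $\m$ (Theorem \ref{thm:main}). We then lift it to the logarithmic double ramification cycle (Theorem \ref{thm:log}). Replacing $(k,\m)$ by $(-k,-\m)$ only changes the sign of the Abel--Jacobi section, so we assume $k\geq0$.

\subsection{From the cycle to the cone}
Let $\mathcal J\to\Mbar_{g,n}$ be the multidegree zero jacobian. Let $X=\Mbar^{\m}$ be the birational model of \cite[\S2.2]{HS}, whose normalisation is the model of \cite{Hol}. On it the section $\omega^k(-\sum m_ip_i)$ extends to a map $\sigma\colon X\to\mathcal J$. The \emph{double ramification locus} $\DRL\subset X$ is the schematic preimage of the unit section. It is finite over $\Mbar_{g,n}$.

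The normal bundle of the unit section is the dual Hodge bundle $\Ev$, with fibre $H^1(C,\cO_C)$. Hence the normal cone $\Cone$ of $\DRL$ in $X$ is a closed substack of $\Ev|_{\DRL}$, of pure dimension $3g-3+n$. Let $\overline{\Cone}$ be the pushforward of the cycle $[\Cone]$ to the total space of $\Ev$ over $\Mbar_{g,n}$. Intersection with the zero section gives
\[
\DRC=0^!\,\overline{\Cone}.
\]
If $\DRL$ has pure codimension $g$, then $\overline{\Cone}$ is the flat pullback of the cycle $\DRC$. So the theorem of Holmes and Schmitt is a computation of $\overline{\Cone}$, and in this form the problem makes sense for all $k$ and $\m$.

\subsection{Star graphs}
Let $k\geq1$. A \emph{simple star graph} $(\Gamma,I)$ is a stable graph with a central vertex $v_0$ and a nonempty set $V^{\out}$ of outlying vertices, together with twists $I(e)\in k\Z_{>0}$. Each edge joins $v_0$ to an outlying vertex, and markings on outlying vertices have $m_i\in k\Z_{\geq0}$. Put
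\[
\Hbar_{\Gamma,I}=\Hbar^k_{g(v_0)}\big(\m|_{v_0},-I-k\big)\times\prod_{w\in V^{\out}}\Hbar^1_{g(w)}\big(\tfrac{\m}{k}\big|_w,\tfrac Ik\big|_w-1\big),
\]
where each signature is required to have the right sum. A component of $\Hbar_{\Gamma,I}$ is \emph{exceptional} if $\m\in k\Z^n_{\geq0}$, there is only one outlying vertex, and the central differential is the $k$th power of a $1$-form. Let $\Hbar^{\mathrm{exc}}_{\Gamma,I}$ be the union of the exceptional components.

If $\m\in k\Z_{\geq0}^n$, write $\cH^k_g(\m)=\cH^1_g(\m/k)\sqcup\cH^k_g(\m)'$. A curve in the first part carries a holomorphic form $\eta$, unique up to scale. Let $\mathsf N\subset\Ev$ be the closure of the bundle of hyperplanes $\eta^\perp\subset H^1(C,\cO_C)$ over $\cH^1_g(\m/k)$. For all other $\m$, put $\cH^k_g(\m)'=\cH^k_g(\m)$ and $\mathsf N=\emptyset$.

\subsection{Ghost graphs}
For $\kappa\in\Z_{\geq0}^s$, the principal parts with poles bounded by $\sum\kappa_ip_i$ form a vector bundle of rank $|\kappa|=\sum\kappa_i$ on $\Mbar_{g,s}$. The coboundary map $\delta$ sends this bundle to $\Ev$. Let $\mathsf P_g(\kappa)\subset\Ev$ be the closure of the image, which is irreducible. If $|\kappa|\leq g$, then $\delta$ is injective on a general pointed curve, because in characteristic zero a general point is not an inflection point of a given linear series. In this case we put
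\[
\Theta_g(\kappa)=0^![\mathsf P_g(\kappa)]\in A^{g-|\kappa|}(\Mbar_{g,s}).
\]
Thus $\Theta_g(\kappa)=1$ if $|\kappa|=g$. Proposition \ref{prop:theta} gives a formula for these classes, which shows that they are tautological.

Now let $k=0$ and $\m\neq0$. Call a vertex of a stable graph \emph{active} if it carries a marking with $m_i\neq0$, and a \emph{ghost} otherwise. A \emph{ghost graph} $(\Gamma,\kappa)$ is a stable graph, possibly trivial, in which each edge joins an active vertex to a ghost, together with integers $\kappa(e)>0$ such that
\[
|\kappa_w|\leq g(w)\qquad\text{for every ghost }w.
\]
Here $\kappa_w$ lists the $\kappa(e)$ for the edges at $w$, with a zero for each marking at $w$.

Let $\cH_{\Gamma,\kappa}\subset\prod_{v\text{ active}}\mathcal M_{g(v),n(v)}$ be the reduced locus where there are rational functions $\varphi_v$ with the following properties:
\begin{itemize}
\item the divisor of $\varphi_v$ is the sum of the $m_ip_i$ over the markings at $v$;
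\item at the point belonging to an edge $e$, the ramification index is $\kappa(e)$;
\item the functions take a common value at the points attached to any one ghost.
\end{itemize}
Over $\Hbar_{\Gamma,\kappa}\times\prod_w\Mbar_{g(w),n(w)}$, restriction to the ghosts is a surjection $\Ev\to\bigoplus_w\Ev_w$. Let $\mathsf Q_{\Gamma,\kappa}$ be the preimage of $\prod_w\mathsf P_{g(w)}(\kappa_w)$.

\subsection{Main result}
We write $\xi_\Gamma$ for the gluing map, and also for the induced map on total spaces of $\Ev$. If $k=0$ and $\m=0$, then $\overline{\Cone}$ is the zero section. The following theorem covers all other cases.

\begin{theorem}\label{thm:main}
The following equalities of cycles hold on the total space of $\Ev$.
\begin{enumerate}
\item[(a)] For $k\geq1$ and any $\m$,
\begin{multline*}
\overline{\Cone}=\big[\Ev|_{\Hbar^k_g(\m)'}\big]+[\mathsf N]\\
+\sum_{(\Gamma,I)}\frac{\prod_eI(e)}{k^{\#V^{\out}}\,|\Aut(\Gamma,I)|}\;
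\xi_{\Gamma*}\Big(\big[\Ev|_{\Hbar_{\Gamma,I}}\big]-k^{1-\#E}\big[\Ev|_{\Hbar^{\mathrm{exc}}_{\Gamma,I}}\big]\Big),
\end{multline*}
where the sum runs over simple star graphs.
\item[(b)] For $k=0$ and $\m\neq0$,
\[
\overline{\Cone}=\sum_{(\Gamma,\kappa)}\frac{\prod_e\kappa(e)}{|\Aut(\Gamma,\kappa)|}\;\xi_{\Gamma*}[\mathsf Q_{\Gamma,\kappa}],
\]
where the sum runs over ghost graphs.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{HS}, both $\mathsf N$ and the exceptional loci are empty, and (a) is their theorem.

\begin{corollary}\label{cor:class}
For $k=0$ and $\m\neq0$ we have
\[
\DRC=\sum_{(\Gamma,\kappa)}\frac{\prod_e\kappa(e)}{|\Aut(\Gamma,\kappa)|}\;
\xi_{\Gamma*}\Big([\Hbar_{\Gamma,\kappa}]\times\prod_{w\text{ ghost}}\Theta_{g(w)}(\kappa_w)\Big).
\]
For $k\geq1$, the class $\DRC$ is obtained from Theorem \ref{thm:main}(a) by replacing each $[\Ev|_S]$ by $[S]$, and $[\mathsf N]$ by the pushforward of $c_1(\cO(1))$ from the closure of $\cH^1_g(\m/k)$ in the bundle $\mathbb P(\mathbb E)$ of lines in $\mathbb E$.
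\end{corollary}

\begin{proof}
Apply $0^!$. It is compatible with proper pushforward and with products, and it is unchanged by pullback along a surjection of vector bundles. Over the closure of $\cH^1_g(\m/k)$ in $\mathbb P(\mathbb E)$, the kernel of $\Ev\to\cO(1)$ maps properly and birationally onto $\mathsf N$.
\end{proof}

For example, write $\DR_g(\m)$ for $\DRC$ when $k=0$. Then
\[
\DR_g(1,-1)=\sum_{s\geq1}\frac1{s!}\sum_{\substack{g_1+\dots+g_s=g\\ g_i\geq1}}\xi_*\Big([\Mbar_{0,s+2}]\times\prod_{i=1}^s\Theta_{g_i}(1)\Big).
\]

The corollary identifies the excess bundle asked for in \cite[\S1.5]{HS} as $\cO(1)$. It also shows that the formula expected there needs further terms. For $k,g\geq2$ some exceptional loci have positive weight, although they are not components of $\widetilde{\cH}^k_g(\m)$. See Remark \ref{rem:Aprime}.

\subsection{The logarithmic double ramification cycle}
The space $X$ is singular. The rubber space $X^{\rub}$ of \cite{MW,CGHMS} is a smooth Deligne--Mumford stack, proper and birational over $X$. Let $\DRL^{\rub}$ be the preimage of $\DRL$, and $\Cone^{\rub}$ its normal cone. Then $0^![\Cone^{\rub}]$ is the virtual class of the space of rubber differentials, or of rubber maps if $k=0$. It represents the logarithmic double ramification cycle \cite{HMPPS}.

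A point of $X^{\rub}$ sorts the vertices of the dual graph into levels, which we number $0,\dots,L$ from the top. For $1\leq j\leq L$, an edge \emph{crosses passage $j$} if it joins a level $<j$ to a level $\geq j$. Let $\ell_j$ be the least common multiple of the twists of these edges. We stratify $\DRL^{\rub}$ by graph, twist and levels.

Let $k\geq1$, and let $S$ be an irreducible component of a stratum in which all edges have nonzero twist. Consider the vertices $w$ of level $j-1$ whose differential is the $k$th power of a holomorphic form $\eta_w$. These forms span a subspace $U_j\subset H^0(C,\omega_C)$. There is a linear form $R_j$ on $U_j$, defined up to scale. For $k=1$ it sends $\eta_w$ to the sum of the residues at the lower ends of the edges from $w$ to level $j$. For general $k$ one takes the residues of the $k$th roots which continue $\eta_w$ across these nodes; the formula is \eqref{eq:R}. Put $R_{L+1}=0$.

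We call $S$ \emph{obstructed} if none of $R_1,\dots,R_L$ vanishes at its generic point. In that case let $\mathsf N_S\subset\Ev|_{\DRL^{\rub}}$ be the closure of the subbundle, over a dense open subset of $S$, with fibre
\[
\{x\in H^1(C,\cO_C):\ \langle x,\cdot\rangle|_{U_j}\in\C R_j\ \text{ for }1\leq j\leq L+1\}.
\]

\begin{theorem}\label{thm:log}\leavevmode
\begin{enumerate}
\item[(a)] For $k\geq1$ and any $\m$, the closures of the obstructed $S$ are the irreducible components of $\DRL^{\rub}$, and
\[
[\Cone^{\rub}]=\sum_{S\text{ obstructed}}\ \Big(\prod_{j=1}^L\frac{\ell_j}k\Big)\,[\mathsf N_S].
\]
\item[(b)] For $k=0$, the cycle $[\Cone^{\rub}]$ is the strict transform of $[\Cone]$. So Theorem \ref{thm:main}(b) holds on $X^{\rub}$, with the closures taken there.
\end{enumerate}
\end{theorem}

For $k\geq1$, the logarithmic double ramification cycle is thus a sum with one term for each component of $\DRL^{\rub}$, and with no terms for their intersections. The term of $S$ is its weight times the Euler class of $\Ev/\mathsf N_S$, computed on any proper birational model of $\overline S$ over which this quotient extends as a bundle. We do not expand these Euler classes in tautological generators.

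\subsection{Sketch of the proof}
Near a point of $\DRL$ we allow the differential to acquire small simple poles at auxiliary points. The resulting deformation problem is unobstructed, and $\DRL$ is the locus where these poles vanish. A first order computation on each component shows that most of the polar coefficients are coordinates. The residue theorem expresses the others, exactly and to all orders, by data at the nodes. This gives equations for $\DRL$ at every point (Theorems \ref{thm:localk} and \ref{thm:local0}).

For $k\geq1$ there is one equation for each vertex at which the differential has a $k$th root with no marked pole. The equations are linear in the residues at the nodes. For $k=0$ they say that certain principal parts on the contracted subcurve come from a function. Dimension counts then show which strata can support a component of the cone. On the rubber space the equations for $k\geq1$ become monomials, and a Newton polyhedron replaces the dimension count.

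\subsection{Relation to previous work}

\subsubsection*{Holomorphic signatures}
Here a formula for the \emph{class} $\DRC$ was already available. An argument of Sauvaget \cite{Sau} derives one from the theorem of Holmes and Schmitt and the polynomiality of Pixton's class. A version with spin signs is displayed in \cite[\S1.2]{HPS}. What is new in Theorem \ref{thm:main}(a) is the determination of the cone as a cycle.

\subsubsection*{The case $k=0$}
Nesterov, Schimpf and Schmitt \cite{NSS} compare the classes of stable maps and of admissible covers by wall-crossing, with correction terms given by $I$-functions. Theorem \ref{thm:main}(b) is of a different kind. It is an equality of effective cycles, and Corollary \ref{cor:class} is the resulting canonical decomposition of the intersection product in the sense of \cite[\S6.1]{Ful}. Local equations for stable maps of genus one, found by twisting with an auxiliary divisor, are due to Hu and Li \cite{HL}. Leading terms of the obstruction on a ghost component of higher genus appear in \cite{DW,RS}.

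\subsubsection*{Local equations and the rubber space}
Holmes and Schmitt describe the local rings at generic points. M\"oller and Prado \cite{MP} classify the irreducible components of $\DRL^{\rub}$ for $k\geq1$. They also give local equations, as products of level parameters and functions specialising to global residue conditions. Our Theorem \ref{thm:localk} and the first assertion of Theorem \ref{thm:log}(a) overlap with these results. M\"oller and Prado compute the excess contributions as far as they are seen by the top power of the tautological class, and leave the full expression open. Theorem \ref{thm:log}(a) gives it at the level of the cone.

The use of the residue theorem comes from the global residue condition of \cite{BCGGM} and from \cite[\S4.4]{HS}. Residues at nodes over an Artinian base were studied by Neff and Wise \cite{NW}. Lemma \ref{lem:vertex} is a form of the tangent space computation of Polishchuk, Mondello and Schmitt; see \cite{Sch}.

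\subsection{Outline of the paper}
Section \ref{sec:charts} sets up the charts, and Section \ref{sec:equations} derives the equations. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:kpos} and \ref{sec:kzero}, and Theorem \ref{thm:log} in Section \ref{sec:rub}.

\subsection{Notation and conventions}
We work over $\C$, with rational Chow groups. Both sides of our identities of cycles are defined over $\mathbb Q$, so the identities hold over any field of characteristic zero. Germs are completed whenever convenient. This does not affect the multiplicities of a normal cone, because completion is flat with reduced fibres. The \emph{support} of a component of a cone is its image in the base. We write $\delta$ for the coboundary map from principal parts to $H^1(\cO)$, and $\langle\cdot,\cdot\rangle$ for Serre duality.

\section{Constructing suitable charts}\label{sec:charts}

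In this section and the next we fix a point $p\in\DRL$ over a stable curve $C$. Its dual graph $\Gamma$ has vertex set $V$ and edge set $E$. We write $C_v$ for the normalised components, and $q_h$ for the point belonging to a half-edge $h$.

\subsection{The toric charts}\label{sec:toric}
We recall some facts from \cite[\S\S2.2, 2.5, 2.6]{HS}, whose proofs do not use the hypotheses on $k$ and $\m$. The point $p$ determines a \emph{twist} $I$. This is an integer function on half-edges, with $I(h)+I(h')=0$ on each edge, and with
\[
\sum_{h\text{ at }v}(I(h)-k)+\sum_{i\text{ at }v}m_i=k(2g(v)-2)
\]
at each vertex. We orient each edge $e=(h,h')$ so that $I(e):=I(h)\geq0$, and call $h$ its \emph{upper} and $h'$ its \emph{lower} half. An edge is \emph{horizontal} if $I(e)=0$.

Each cycle in $\Gamma$ gives a vector in $\Z^E$, with entry $\pm I(e)$ if the cycle runs along or against $e$, and entry $0$ otherwise. Let $\Lambda$ be the lattice generated by these vectors, and put $\A^E_I=\operatorname{Spec}\C[\mathbb N^E+\Lambda]$. Let $U$ be a versal deformation space of the pointed curve $C$, mapped to $\A^E$ by equations $a_e$ of the boundary divisors. Then $U\times_{\A^E}\A^E_I$ is a chart of $X$ at $p$.

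Moving in the fibre of this chart over $C$ changes the gluing of the line bundle $\sigma$ at the non-horizontal nodes. Hence at most one point of $\DRL$ has a given curve and twist. For a simple star graph all gluings occur, so such a point exists as soon as each $C_v$ lies in the appropriate stratum.

Let $G\subset T=\mathbb G_m^E$ be the subgroup on which the characters in $\Lambda$ are trivial, and let
\[
Y=\overline G\subset\A^E,\qquad\text{with coordinates }t_e.
\]
The ring of $Y$ is the algebra of the image of $\mathbb N^E$ in $\Z^E/\Lambda$. So $Y$ is the fibre over $1$ of the $T$-equivariant map $\A^E_I\to T/G$, and the action map $T\times Y\to\A^E_I$ is a $G$-torsor. Since $p$ lies over the origin of $\A^E$, we have $0\in Y$. We note two properties.
\begin{enumerate}
\item[(Y1)] $Y$ is the product of a factor $Y^{\mathrm{vert}}$ and the affine space of the horizontal $t_e$.
\item[(Y2)] No cycle of $\Gamma$ has exactly one non-horizontal edge $e$. Otherwise $t_e^{I(e)}=1$ on $Y$.
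\end{enumerate}

\subsection{Plumbing}
Fix a large integer $N$ and local coordinates $z_h$ at the points $q_h$. Let $B_v$ be the versal deformation space of $C_v$ with its special points and the $N$-jets of the $z_h$, and lift these jets to coordinates over $B_v$. Over the smooth germ
\[
B=\prod_vB_v\times(\A^E,0)
\]
we form a family of stable curves by the plumbing $z_hz_{h'}=t_e$.

We define a line bundle $\cL$ on this family by describing its sections. A section consists of $k$-differentials $\varphi_v$ on the parts coming from the $C_v$, of order at least $m_i$ at $p_i$, and of functions $F_e$ on the necks. For an edge $e=(h,h')$ from $v$ to $v'$ we require
\begin{equation}\label{eq:glue}
\varphi_v=F_e\,z_h^{I(e)}\Big(\frac{dz_h}{z_h}\Big)^k,\qquad
\varphi_{v'}=F_e\,z_{h'}^{-I(e)}\Big(-\frac{dz_{h'}}{z_{h'}}\Big)^k
\end{equation}
on the two ends of the neck. Let $B_Y\subset B$ be the preimage of $Y$.

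\begin{lemma}\label{lem:plumb}
After rescaling the $z_h$ on non-horizontal edges, there is a smooth map of germs $B_Y\to(X,p)$ which pulls $\sigma$ back to the class of $\cL$.
\end{lemma}

\begin{proof}
The classifying map $B\to U$ is a submersion, and it pulls $a_e$ back to $\theta_et_e$ for a unit $\theta_e$. Rescaling $z_h$ rescales $\theta_e$ without changing the nodal curve. So the map $B\to U\times T$ with second component $\theta$ is also a submersion. For the same reason we can arrange that $(\theta(0),0)\in T\times Y$ lies over the image of $p$ in $\A^E_I$. This condition does not involve the horizontal edges.

Now $B_Y$ is the preimage of $U\times_{\A^E}(T\times Y)\subset U\times T$, and the latter is a $G$-torsor over the chart of $X$. This gives the smooth map.

The bundle $\cL$ has multidegree zero. Where $t_e\neq0$, condition \eqref{eq:glue} reads $\varphi_v=t_e^{I(e)}\varphi_{v'}$. For $t\in G$ these factors have product $1$ around every cycle, so $\cL\cong\omega^k(-\sum m_ip_i)$ on the fibre. Since $B_Y$ is reduced and $\mathcal J$ is separated over $\Mbar_{g,n}$, the two sections agree on $B_Y$.
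\end{proof}

In particular $\cL|_C$ is trivial. We fix a generating section $\varphi^0=(\varphi^0_v,F^0_e)$.

\subsection{Sections with small poles}
Choose a reduced divisor $D$ of unmarked smooth points of $C$, outside the necks, such that
\begin{equation}\label{eq:D}
H^1\Big(C_v,\cO\big(D-N\textstyle\sum_{h\text{ at }v}q_h\big)\Big)=0\qquad\text{for all }v.
\end{equation}
Then $H^1(C,\cO(D))=0$, and sections of $\cO(D)$ can have arbitrary jets of order less than $N$ at the nodes. Extend the points of $D$ to sections over $B$.

Let $W$ be the germ at $\varphi^0$ of the total space of the vector bundle $\pi_*\cL(D)$ over $B$. It carries a universal section $\varphi=(\varphi_v,F_e)$. For $y\in D$ choose a coordinate $z$ along the section through $y$, and a local generator of $\cL$ extending $\varphi^0$. Let $c_y\in\cO_W$ be the coefficient of $z^{-1}$ in $\varphi$. We put
\[
\cZ=\{c_y=0\text{ for all }y\in D\}\subset W.
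\]
Let $\mathcal T\subset B$ be the subscheme on which $\cL$ is trivial. By Lemma \ref{lem:plumb}, the pullback of $\DRL$ to $B_Y$ is $\mathcal T\cap B_Y$.

\begin{lemma}\label{lem:W}\leavevmode
\begin{enumerate}
\item[(a)] There is an isomorphism of germs $W\cong B\times\A^1\times\A^{\#D-g}$ over $B$ which takes $\cZ$ to $\mathcal T\times\A^1\times\{0\}$.
\item[(b)] Let $B'\to B$ be a map from a reduced germ. Let $x\in H^1(C,\cO_C)$ lie in the fibre at the origin of the normal cone of $\mathcal T\times_BB'$ in $B'$. Then there are an integer $\nu\geq1$ and a $\C[[\epsilon]]$-point of $W\times_BB'$ along which $c\equiv0\bmod\epsilon^\nu$ and
\[
x=\pm\,\delta\big((\epsilon^{-\nu}c)|_{\epsilon=0}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $c\colon\pi_*\cL(D)\to\cO_B^D$ has a source of rank $\#D+1-g$, and at the origin its kernel is $\C\varphi^0$. So in suitable bases it is the sum of an identity map of rank $\#D-g$ and a map $\cO_B\to\cO_B^g$. The entries of the latter cut out the locus where $\varphi^0$ lifts to a section of $\cL$, which is $\mathcal T$. The coordinate on the summand $\cO_B$ is a unit on $W$, and (a) follows.

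(b) In local fibre coordinates on $\mathcal J$, the class of $\cL$ is a map $\sigma\colon B'\to H^1(C,\cO_C)$. The normal cone is the fibre at $u=0$ of the closure of $\{(b,x,u):\sigma(b)=ux,\ u\neq0\}$. So there is an arc in $B'$ with $\sigma\equiv\epsilon^\nu x\bmod\epsilon^{\nu+1}$. Lift it to $W$ with the last $\#D-g$ coordinates in (a) equal to zero. Then $c\equiv\epsilon^\nu c'\bmod\epsilon^{\nu+1}$ for some $c'\in\C^D$.

Modulo $\epsilon^{\nu+1}$, the section $\varphi$ generates $\cL$ away from $D$. Near $y$ it is $1+\epsilon^\nu c'_y/z$ times a generator. These transition functions show that $x=\pm\delta(c')$.
\end{proof}

\section{Equations for the double ramification locus}\label{sec:equations}

\subsection{Moving one component}
For $k\geq1$, call a vertex $v$ \emph{abelian} if $\varphi^0_v=\eta_v^k$ for a meromorphic $1$-form $\eta_v$ on $C_v$ with no pole at a marking. Poles at the $q_h$ are allowed. Call $v$ \emph{holomorphic} if $\eta_v$ has no poles at all. Let $V^{\ab}$ be the set of abelian vertices, and let $D_0\subset D$ consist of one point on each abelian component.

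For $k=0$, call $v$ \emph{active} if $\varphi_v^0$ is nonconstant. Let $Z\subset C$ be the union of the other components. Choose $D_0\subset D\cap Z$ such that $\delta$ maps the simple principal parts on $D_0$ isomorphically onto $H^1(Z,\cO_Z)$. This is possible after enlarging $D$, since evaluations at smooth points span the dual of $H^0(Z,\omega_Z)$.

\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex, active if $k=0$. The values $dc_y$ for $y\in(D\setminus D_0)\cap C_v$ can be prescribed arbitrarily on a tangent vector to $W$ which
\begin{itemize}
\item moves only the factor $B_v$ of $B$,
\item leaves $\varphi_{v'}$ unchanged for $v'\neq v$, and
\item changes each $F_e$ only by terms of order at least $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a further general point $y_0\in C_v$ with coordinate $z$, and write $\varphi^0_v=\phi(z)\,dz^k$. A Laurent vector field $\vartheta(z)\partial_z$ at $y_0$ defines a first order deformation of $C_v$, by regluing a disc. This deformation is trivial away from $y_0$. So it defines a tangent vector to $B_v$, along which the plumbing coordinates have the form $z_h(1+\epsilon\,O(z_h^N))$.

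Let $\psi$ be a rational function on $C_v$ which vanishes to order $N$ at the $q_h$, and whose poles away from $y_0$ are simple and lie in $D$. For a suitable sign convention in the regluing, $\varphi_v^0(1+\epsilon\psi)$ extends over the disc exactly when $\psi$ has the principal part of
\[
L_\vartheta\varphi^0_v/\varphi^0_v=\vartheta\phi'/\phi+k\vartheta'
\]
at $y_0$. Such a pair $(\vartheta,\psi)$ gives a tangent vector of the required kind, on which $dc_y$ is the polar coefficient of $\psi$ at $y$.

By Serre duality, given principal parts on $D\cap C_v$ occur if and only if they pair to zero with every form $s(z)\,dz\in H^0(C_v,\omega(N\sum q_h))$ such that
\[
\operatorname{Res}_{y_0}(\vartheta\phi'/\phi+k\vartheta')\,s\,dz=0\qquad\text{for all }\vartheta.
\]
This condition says that $s\phi'/\phi=ks'$. For $k=0$ it forces $s=0$, as $\phi$ is nonconstant. For $k\geq1$ it says that $s^k/\phi$ is constant. So either $s=0$, or $v$ is abelian and the form is a multiple of $\eta_v$. In the latter case $\eta_v$ does not vanish at the point of $D_0$, and we satisfy the single condition by choosing the polar coefficient there.
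\end{proof}

Every function on a neck is uniquely the sum of a function on $W$, a series in $z_h$ and a series in $z_{h'}$, both without constant term. Coefficients of such functions refer to this expansion.

\subsection{The equations for $k\geq1$}
Assume $N>I(e)$ for all $e$. Let $E_k$ be the set of edges with $k\mid I(e)$. It contains all edges at abelian vertices. For $e\in E_k$ choose a root $F_e^{1/k}$ of the unit $F_e$, and let $r_e\in\cO_W$ be its coefficient of $z_{h'}^{I(e)/k}$.

For each half-edge at an abelian vertex $v$, we define a $k$th root of unity $\zeta_h$ or $\zeta_{h'}$ by the following equation on the central fibre:
\[
\eta_v=\zeta_hF_e^{1/k}z_h^{I(e)/k}\frac{dz_h}{z_h}\qquad\text{or}\qquad
\eta_v=-\zeta_{h'}F_e^{1/k}z_{h'}^{-I(e)/k}\frac{dz_{h'}}{z_{h'}}.
\]
We put
\begin{equation}\label{eq:f}
f_v=\sum_{h\text{ upper, at }v}\zeta_h\,t_e^{I(e)/k}\,r_e-\sum_{h'\text{ lower, at }v}\zeta_{h'}\,r_e .
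\end{equation}

\begin{theorem}\label{thm:localk}
Let $k\geq1$. The map $(t,r,(c_y)_{y\notin D_0})\colon W\to\A^E\times\A^{E_k}\times\A^{D\setminus D_0}$ is smooth. The ideal of $\cZ$ is generated by the $c_y$ with $y\notin D_0$ and the $f_v$ with $v\in V^{\ab}$. If $v$ is holomorphic, then in the situation of Lemma \ref{lem:W}(b) we have
\begin{equation}\label{eq:pairing}
\langle x,\eta_v\rangle=\pm k\,(\epsilon^{-\nu}f_v)|_{\epsilon=0},
\end{equation}
with a sign independent of $v$.
\end{theorem}

\begin{proof}
The map $dt$ is surjective because $W\to B$ is smooth. Tangent vectors to the fibre of $W\to B$ have $dt=0$, and by \eqref{eq:D} they realise all values of $dr$. The vectors of Lemma \ref{lem:vertex} have $dt=dr=0$, and they realise all values of the $dc_y$ for $y\notin D_0$. This proves smoothness.

Let $v$ be abelian, and work over an Artinian quotient of $\cO_W$. Away from the special points and $D$, the differential $\varphi_v$ has a unique $k$th root $\eta$ lifting $\eta_v$. It is regular at the markings. Substituting $z_{h'}=t_e/z_h$ or $z_h=t_e/z_{h'}$ in \eqref{eq:glue}, we find that its residues at the nodes are the terms of \eqref{eq:f}.

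Near $y\in D$ we have $\varphi_v=\varphi_v^{\mathrm{reg}}\cdot(1+c_y\,u(z)/z)$, where $\varphi_v^{\mathrm{reg}}$ is regular and lifts $\varphi^0_v$, and $u$ is a unit lifting $1$. By the binomial series, the residue of $\eta$ at $y$ is $u_yc_y/k$, for a unit $u_y$ with value $(\eta_v/dz)(y)$ at the origin. The residue theorem holds over Artin rings \cite[Appendix B.1]{Con}, and it gives
\[
f_v=-\frac1k\sum_{y\in D\cap C_v}u_yc_y .
\]
So among the generators of the ideal of $\cZ$, the function $f_v$ may replace $c_y$ for the point $y\in D_0\cap C_v$. The same identity and Lemma \ref{lem:W}(b) give \eqref{eq:pairing}.
\end{proof}

\begin{remark}\label{rem:transfer}
By Lemma \ref{lem:W}(a) and Theorem \ref{thm:localk}, the normal cone of $\cZ\times_BB_Y$ in $W\times_BB_Y$ has two descriptions. Up to smooth factors, it is the normal cone of $\DRL$ in $X$ near $p$. Up to smooth factors, it is also the normal cone of the \emph{model}
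\[
K=\{f_v=0\text{ for all }v\in V^{\ab}\}\subset Y\times\A^{E_k}
\]
near $(0,r(0))$. So supports and multiplicities can be read off from $K$. Counting equations shows that
\begin{equation}\label{eq:codim}
\operatorname{codim}\DRL=g-\#V^{\ab}+\operatorname{codim}K
\end{equation}
along corresponding components. All of this remains true after a base change $Y'\to Y$.
\end{remark}

\subsection{The equations for $k=0$}
Call an edge \emph{attaching} if it joins $Z$ to an active component. Such an edge $e=(h,h')$ is horizontal, and we orient it so that $h$ is on the active side. Let $\kappa(e)$ be the ramification index of $\varphi^0$ at $q_h$. We may assume that $N>\kappa(e)$, and that $z_h$ was chosen with $F^0_e=\mathrm{const}+z_h^{\kappa(e)}$. Let $\mathfrak m$ be the maximal ideal of $\cO_W$.

\begin{lemma}\label{lem:normal}
On the neck of an attaching edge there are formal coordinates $\tilde z_h=uz_h$ and $\tilde z_{h'}=u^{-1}z_{h'}$, with $u\in1+z_h\mathfrak m[[z_h]]$ modulo $\mathfrak m^2$, in which
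\[
F_e=\sum_{l=1}^{\kappa(e)}b_{e,l}\,\tilde z_h^{\,l}+(\text{a power series in }\tilde z_{h'}).
\]
Here $b_{e,\kappa(e)}$ is a unit and the other $b_{e,l}$ lie in $\mathfrak m$.
\end{lemma}

\begin{proof}
Put $\kappa=\kappa(e)$. Suppose that $F_e$ has this shape up to an error $z_h^{\kappa+1}\beta(z_h)$, where $\beta$ has coefficients in $\mathfrak m^i$. This holds initially with $i=1$. Change coordinates by the unit $1+z_h\beta(z_h)/\kappa$. Modulo $\mathfrak m^{i+1}$, the term $z_h^\kappa$ absorbs the error. The other nonconstant terms are unchanged modulo $\mathfrak m^{i+1}$, because their coefficients lie in $\mathfrak m$. These changes converge $\mathfrak m$-adically.
\end{proof}

Over an Artinian quotient $A$ of $\cO_W$ we have $A((\tilde z_{h'}))=A((z_{h'}))$. Take the open part of our family supported on $Z$ minus the attaching nodes, and fill in its punctures with the discs $\operatorname{Spec}A[[\tilde z_{h'}]]$. In the limit this gives a deformation $Z_W$ of the pointed stable curve $Z$, with formal coordinates $\tilde z_{h'}$ at the attaching points. It defines a map from $W$ to the deformation space $\mathcal N$ of $Z$ with $N$-jets of these coordinates.

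Let $E(Z)$ be the set of nodes of $Z$. Let $P$ be the collection of principal parts
\begin{equation}\label{eq:P}
P_e=\sum_{l=1}^{\kappa(e)}b_{e,l}\,t_e^l\,\tilde z_{h'}^{\,-l}
\end{equation}
on $Z_W$, one for each attaching edge.

\begin{theorem}\label{thm:local0}
Let $k=0$. The map
\[
\big(Z_W,\ (t_e)_{e\notin E(Z)},\ (b_{e,l}),\ (c_y)_{y\notin D_0}\big)\colon
W\to\mathcal N\times\A^{E\setminus E(Z)}\times\A^{\sum\kappa(e)}\times\A^{D\setminus D_0}
\]
is smooth. The ideal of $\cZ$ is generated by the $c_y$ with $y\notin D_0$ and the components of $\delta(P)\in H^1(Z_W,\cO)$. In the situation of Lemma \ref{lem:W}(b) we have
\begin{equation}\label{eq:restrict}
x|_Z=\pm\big(\epsilon^{-\nu}\delta(P)\big)\big|_{\epsilon=0}.
\end{equation}
\end{theorem}

\begin{proof}
On the side of $Z$ we have $z_h=t_e/z_{h'}$, so $\tilde z_{h'}\equiv z_{h'}$ modulo $\mathfrak m^2$ there. Hence, to first order, $Z_W$ is obtained by plumbing the components of $Z$ along $E(Z)$. So the differential of the first two entries of the map factors through $B$ and is surjective. Modulo $\mathfrak m^2$, the $b_{e,l}$ are coefficients of $F_e$ in the original coordinates.

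By the choice of $D_0$, a section of $\cO_Z(D)$ can have arbitrary principal parts on $(D\cap Z)\setminus D_0$. By \eqref{eq:D} it extends to a section of $\cO_C(D)$ with arbitrary coefficients of $z_h,\dots,z_h^{\kappa(e)}$ at the attaching nodes. So tangent vectors to the fibre of $W\to B$ realise all values of these $dc_y$ and of the $db_{e,l}$. Lemma \ref{lem:vertex} then adjusts the $dc_y$ on the active components without changing the other entries. This proves smoothness.

Along $Z$ all twists and weights vanish, so $\varphi$ is a rational function on $Z_W$. Its principal parts are $P$ and the $c_y/z$ for $y\in D\cap Z$. Therefore
\[
\delta(P)+\delta(c|_{D\cap Z})=0\qquad\text{in }H^1(Z_W,\cO).
\]
The simple principal parts on $D_0$ map isomorphically onto this free module. So the components of $\delta(P)$ may replace the $c_y$, $y\in D_0$, as generators. The same identity and Lemma \ref{lem:W}(b) give \eqref{eq:restrict}.
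\end{proof}

As in Remark \ref{rem:transfer}, supports and multiplicities of $\Cone$ can be read off from the model $\delta(P)=0$.

\section{The cone for $k\geq1$}\label{sec:kpos}

We use the following dimension result \cite[Proposition 1.2]{Sch}. For $k\geq1$, the stratum $\cH^k_g(\m)$ has dimension $2g-2+n$ at $k$th powers of holomorphic forms, and dimension $2g-3+n$ at all other points.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
\textbf{Step 1: the interior.}
For the trivial graph the model $K$ is a point. By Remark \ref{rem:transfer}, $\DRL$ is smooth of codimension $g-\#V^{\ab}$, and $\Cone$ is its normal bundle. Over $\cH^k_g(\m)'$ this is all of $\Ev$. Over the holomorphic locus it has corank one, and by \eqref{eq:pairing} it is $\eta^\perp$. This gives the first two terms.

\textbf{Step 2: the supports in the boundary.}
Let $S$ be the support of a component of $\Cone$, contained in the boundary, and let $p\in S$ be general. The fibres of $\Ev$ have dimension $g$, so $\dim S\geq2g-3+n$.

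If $e$ is horizontal, then $t_e$ is a free coordinate on $Y$ and does not occur in \eqref{eq:f}. So no component of the cone is supported in $\{t_e=0\}$. Hence $\Gamma$ has no horizontal edges, and by (Y2) it has no loops.

Since $\sum_v(2g(v)-2+n(v))=2g-2+n$, the dimension result gives
\[
\dim S\leq2g-2+n-\#\{v:\ v\text{ is not holomorphic}\}.
\]
The lower end of an edge is never holomorphic. So exactly one vertex $v_0$ is not holomorphic, and it is the lower end of every edge. Thus $(\Gamma,I)$ is a simple star graph, and $S$ comes from a component of $\Hbar_{\Gamma,I}$. By dimension, the component of the cone is $\Ev|_S$.

\textbf{Step 3: the multiplicities.}
Let $S$ come from any component of any $\Hbar_{\Gamma,I}$. In the model it corresponds to $\{0\}\times R$. Here $R=\A^E$ if $v_0$ is not abelian, and otherwise $R$ is the hyperplane $\sum_e\zeta_{h'}r_e=0$.

Let $E_w$ be the set of edges at an outlying vertex $w$, and let $\ell_w$ be the least common multiple of their twists. Then $Y=\prod_wY_w$, where $Y_w$ is the reduced curve on which the $t_e^{I(e)}$, $e\in E_w$, are all equal. Its normalisation consists of the lines
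\[
t_e=\beta_e\,\tau_w^{\ell_w/I(e)},\qquad\beta_e^{I(e)}=1 .
\]
Each line arises from exactly $\ell_w$ tuples $\beta$, so there are $\prod_{e\in E_w}I(e)/\ell_w$ lines.

The cycle of a normal cone is preserved by finite birational pushforward \cite[Lemma 4.2 and proof of Proposition 4.2]{Ful}. So we may compute on each component of the normalisation of $Y$ and add the results. On such a component,
\[
f_w=\tau_w^{\ell_w/k}\rho_w,\qquad\rho_w=\sum_{e\in E_w}\zeta_h\,\beta_e^{I(e)/k}\,r_e .
\]

Suppose that no $\rho_w$ vanishes identically on $R$. At the generic point of $\{0\}\times R$ the equations then form a regular sequence, equivalent to the $\tau_w^{\ell_w/k}$ together with the equation of $R$ if there is one. The contribution to the multiplicity is $\prod_w\ell_w/k$. If this holds on every component, the total is $\prod_eI(e)/k^{\#V^{\out}}$.

The form $\rho_w$ vanishes on $R$ exactly when $v_0$ is abelian, $E_w=E$, and the roots of unity $\zeta_h\beta_e^{I(e)/k}/\zeta_{h'}$ are all equal. The first two conditions say that $S$ is exceptional. The third holds for a fraction $k^{1-\#E}$ of the tuples $\beta$, because $\beta\mapsto(\beta_e^{I(e)/k})_e$ is a surjective homomorphism onto $\mu_k^E$. On these lines the ideal is generated by $f_{v_0}$ alone, so the cone has no component supported on $\{0\}\times R$. Hence the multiplicity of an exceptional $S$ is smaller by the factor $1-k^{1-\#E}$.

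\textbf{Step 4: pushing forward.}
By Section \ref{sec:toric}, the reduced stratum of $\DRL$ of type $(\Gamma,I)$ with holomorphic outlying vertices is the quotient by $\Aut(\Gamma,I)$ of the open part of $\Hbar_{\Gamma,I}$. This accounts for the factor $1/|\Aut(\Gamma,I)|$.
\end{proof}

\begin{remark}\label{rem:Aprime}
Let $\m=k\m'$ with $\m'\geq0$. The exceptional loci do not depend on $k$. For $k=1$, Step 3 shows that the ideal at their general points is generated by $f_{v_0}$, so the nodes can be smoothed inside $\DRL$. Hence they are divisors in $\Hbar^1_g(\m')$, and not components of $\widetilde{\cH}^k_g(\m)$. Nevertheless their weight
\[
(k^{\#E-1}-1)\prod_e\frac{I(e)}k
\]
is positive if $k\geq2$ and $\#E\geq2$. Such loci exist for all $g\geq2$: take a rational central vertex carrying all markings, and two edges with twists $k$ and $k(2g-3)$.

The correction term in Theorem \ref{thm:main}(a) has coefficient $\prod_e(I(e)/k)$ divided by $|\Aut(\Gamma,I)|$, so it depends only on $\m'$. The same is true of $\mathsf N$. Therefore $\DRC$, minus $[\Hbar^k_g(\m)']$, minus the uncorrected sum over all simple star graphs, is independent of $k$. Given Pixton's formula, this is Conjecture A$'$ of \cite{Sch}. As a statement about classes it can also be deduced from Sauvaget's formula. It is essential here to sum over all simple star graphs, and not only over the components of $\widetilde{\cH}^k_g(\m)$ as in the wording of \cite[\S1.5]{HS}.
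\end{remark}

\section{The cone for $k=0$}\label{sec:kzero}

\subsection{A multiplicity computation}

\begin{lemma}\label{lem:mult}
Let $\kappa(e)$ be finitely many positive integers with sum $d$. Give $\A^d$ the coordinates $t_e$ and $b_{e,l}$ for $1\leq l<\kappa(e)$. The normal cone of the ideal $(t_e^{\kappa(e)},\,b_{e,l}t_e^l)$ has exactly one component supported at the origin, and its multiplicity is $\prod_e\kappa(e)$.
\end{lemma}

\begin{proof}
The cone is the fibre at $u=0$ of the closure, in $\A^d\times\A^d\times\A^1$, of the locus
\[
t_e^{\kappa(e)}=u\,x_{e,\kappa(e)},\qquad b_{e,l}t_e^l=u\,x_{e,l},\qquad u\neq0.
\]
The only possible component over the origin is $\{0\}\times\A^d$. Let $\Omega\subset\A^d$ be the open set where all $x_{e,\kappa(e)}$ are nonzero. Over $\Omega$, and for $u\neq0$, the equations are equivalent to
\[
t_e^{\kappa(e)}=u\,x_{e,\kappa(e)},\qquad b_{e,l}=\frac{x_{e,l}}{x_{e,\kappa(e)}}\,t_e^{\kappa(e)-l}.
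\]
These define a scheme which is finite and flat of degree $\prod_e\kappa(e)$ over $\Omega\times\A^1$. By flatness it is the closure. Its fibre at $u=0$ is supported on $\{0\}\times\Omega$.
\end{proof}

\subsection{Concluding the proof of the formula}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
For $p\in\DRL$, contract the edges in $E(Z)$. In this proof $\Gamma$ denotes the resulting stable graph. Its vertices are the active vertices and the connected components $Z_w$ of $Z$, which we call ghosts. We stratify $\DRL$ by the data $(\Gamma,I,\kappa)$, which take finitely many values. Fix a stratum. Let $\alpha$ be the number of horizontal edges with both ends active. Let $\gamma$ be the number of connected components of the graph formed by all vertices and the horizontal edges. As $\m\neq0$, each of these components contains an active vertex.

\textbf{Step 1: the active components.}
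Let $\cH\subset\prod_{v\text{ active}}\mathcal M_{g(v),n(v)}$ be the locus of tuples of active components which occur in the stratum. We claim that
\begin{equation}\label{eq:dimH}
\dim\cH\leq\sum_{v\text{ active}}(2g(v)-2+n(v))-\sum_w(|\kappa_w|-1)-\alpha-\gamma .
\end{equation}

Suppose that $n'$ of the special points of $C_v$ are zeros or poles of $\varphi^0_v$. Then $d\log\varphi^0_v$ has $2g(v)-2+n'$ zeros, and each attaching point accounts for $\kappa(e)-1$ of them. Record the values of $\varphi^0_v$ at the remaining zeros, and at the other $n(v)-n'$ special points. These are
\[
2g(v)-2+n(v)-\sum_{e\text{ attaching at }v}(\kappa(e)-1)
\]
numbers. By the Riemann existence theorem they determine the pointed curve and its function up to finitely many choices.

The functions agree at horizontal nodes. This identifies some of the recorded numbers. It imposes one condition for each of the $\alpha$ edges, and $s-1$ conditions for a ghost with $s$ edges. Finally, the functions on each of the $\gamma$ horizontal components can be rescaled without changing the curves. This proves \eqref{eq:dimH}.

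\textbf{Step 2: the fibres of the cone.}
Let $x$ lie in the fibre of $\Cone$ at a point of the stratum. Along the arc of Lemma \ref{lem:W}(b), the class $\epsilon^{-\nu}\delta(P)$ lies in the image of $\delta$ at the generic point. By \eqref{eq:restrict}, the restriction of $x$ to each $Z_w$ therefore lies in $\mathsf P_{g(w)}(\kappa_w)$. Moreover
\[
\dim\mathsf P_{g(w)}(\kappa_w)\leq3g(w)-3+n(w)+|\kappa_w|,
\]
with strict inequality if $|\kappa_w|>g(w)$. The kernel of $H^1(C,\cO)\to H^1(Z,\cO)$ has dimension $g-\sum_wg(w)$. So the part of $\Cone$ over the stratum has dimension at most
\[
\dim\cH+\sum_w\dim\mathsf P_{g(w)}(\kappa_w)+g-\sum_wg(w)\ \leq\ 3g-2+n-\alpha-\gamma .
\]

\textbf{Step 3: the components.}
Suppose that the generic point of a component of $\Cone$ lies over the stratum. That component has dimension $3g-3+n$. So $\alpha=0$, $\gamma=1$, and $|\kappa_w|\leq g(w)$ for all $w$. By (Y2), $\gamma=1$ forces $I=0$. Hence a vertex is active exactly when it carries a marking of nonzero weight, and $(\Gamma,\kappa)$ is a ghost graph.

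For $I=0$ the chart of $X$ is $U$ itself, and $\sigma=\cO(-\sum m_ip_i)$. So for every ghost graph the stratum is the quotient of $\cH_{\Gamma,\kappa}\times\prod_w\Mbar_{g(w),n(w)}$ by $\Aut(\Gamma,\kappa)$. By Step 2, the cone over it is contained in $\mathsf Q_{\Gamma,\kappa}$, and $\dim\mathsf Q_{\Gamma,\kappa}\leq3g-3+n$. So each component of $\Cone$ comes from a component of some $\mathsf Q_{\Gamma,\kappa}$. The latter has exactly one component over each component of $\cH_{\Gamma,\kappa}$.

\textbf{Step 4: the multiplicities.}
Let $p$ be a general point of a component of the stratum of a ghost graph. The $Z_w$ are general pointed curves, so $\delta$ is injective on the principal parts in \eqref{eq:P}. The components of $\delta(P)$ therefore generate the same ideal as the coefficients $b_{e,l}t_e^l$ of $P$.

The $b_{e,\kappa(e)}$ are units. By Theorem \ref{thm:local0}, the $t_e$ and the other $b_{e,l}$ are independent coordinates, and the stratum is the locus where they all vanish. By Lemma \ref{lem:mult}, exactly one component of the cone is supported on this locus, with multiplicity $\prod_e\kappa(e)$. Together with Step 3 this proves the formula.
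\end{proof}

\subsection{The classes of the ghosts}
The next result and Pixton's formula \cite{JPPZ} express $\Theta_g(\kappa)$ in tautological classes.

\begin{proposition}\label{prop:theta}
Let $\kappa\in\Z^s_{\geq0}$ and $d=|\kappa|$, with $1\leq d\leq g$. Let $\pi\colon\Mbar_{g,s+d}\to\Mbar_{g,s}$ forget the last $d$ points. Then
\[
\Theta_g(\kappa)=\frac1{d!}\,\pi_*\DR_g(-\kappa_1,\dots,-\kappa_s,1,\dots,1).
\]
\end{proposition}

\begin{proof}
We push forward the formula of Corollary \ref{cor:class}. Let $(\Gamma,\kappa')$ be a ghost graph and $S$ a component of $\cH_{\Gamma,\kappa'}$. At a general point of $S$, adding the same small constant to all the $\varphi_v$ gives a family in $S$ in which only the forgotten points move. If some active vertex stays stable when these points are dropped, the family is nonconstant, and the term pushes forward to zero.

Otherwise each active vertex is rational, with one pole, one edge, and no marking of weight zero. Then there is a single ghost, of genus $g$, and $\pi\circ\xi_\Gamma$ is the projection to its factor $\Mbar_{g,s}$. So the term survives only if $S$ is a point.

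The function with its pole at $p_i$ is a polynomial of degree $\kappa_i$. In a suitable coordinate it is $1+z^{\kappa'(e)}$ plus higher terms, so it depends on $\kappa_i-\kappa'(e)$ parameters. Hence $\kappa'(e)=\kappa_i$. There are $d!/\prod\kappa_i!$ ways to distribute the forgotten points, and $(\kappa_i-1)!$ ways to label the roots of $1+z^{\kappa_i}$ up to rotation. With the weight $\prod_{\kappa_i>0}\kappa_i$, the total is $d!\,\Theta_g(\kappa)$.
\end{proof}

\section{The cone on the rubber space}\label{sec:rub}

We recall the local structure of $X^{\rub}$ from \cite{MW,CGHMS}. It arises from the normalisation of $X$ by the toroidal subdivision which orders the vertices by level, followed by a root construction. So in our charts it is the base change of an equivariant modification of $Y$, which affects only $Y^{\mathrm{vert}}$.

Let $Y'$ be a germ of this modification at a point over $0$. It is smooth. Its boundary coordinates are the horizontal $t_e$ and one parameter $\tau_j$ for each passage. For a non-horizontal edge,
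\[
t_e=\lambda_e\prod_{j\text{ crossed by }e}\tau_j^{\ell_j/I(e)},
\]
where the $\lambda_e$ are units satisfying the equations of $G$.

Let $k\geq1$. Put $s_j=\tau_j^{\ell_j/k}$ if some edge of $E_k$ crosses passage $j$, and $s_j=0$ otherwise. For a holomorphic vertex $w$ of level $j-1$, define
\begin{equation}\label{eq:R}
R_j(\eta_w)=\sum_{e\text{ from }w\text{ to level }j}\zeta_h\,\lambda_e^{I(e)/k}\,r_e .
\end{equation}
By \eqref{eq:f} we then have
\begin{equation}\label{eq:fR}
f_w=s_j\big(R_j(\eta_w)+\text{terms vanishing at }\tau=0\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:log}]
For $k=0$, the equations of Theorem \ref{thm:local0} do not involve $Y^{\mathrm{vert}}$. After base change to $Y'$, the model is therefore a product with the modification of $Y^{\mathrm{vert}}$. So the generic point of every component of $\Cone^{\rub}$ has $I=0$. The same holds for $\Cone$. At such points $X^{\rub}\to X$ is an isomorphism, which proves (b).

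Now let $k\geq1$. As in Section \ref{sec:kpos}, no component of the cone is supported in a stratum with a horizontal edge. Fix a point of a stratum without horizontal edges. We determine the components of the cone near this point which are supported in the stratum, that is, in $\{\tau=0\}$.

\textbf{Step 1: reduction to a monomial ideal.}
Since $\lambda$ satisfies the equations of $G$, there are units $\mu_v$ such that $\lambda_e^{I(e)}=(\mu_{v'}/\mu_v)^k$ for each edge $e$ with upper end $v$ and lower end $v'$. Replace $r_e$ by $\mu_{v'}r_e$ and $f_v$ by $\mu_vf_v$. Give each edge the level of its lower end.

The equations now read $A(s)r=0$. Here $A$ is a constant matrix with rows indexed by $V^{\ab}$ and columns by $E_k$. It is block upper triangular with respect to levels, and $A(s)$ is obtained by multiplying the block $A_{ij}$ by $s_{i+1}\cdots s_j$.

The operation $A\mapsto A(s)$ respects products of block upper triangular matrices. By Gaussian elimination there are invertible upper triangular matrices $M$ and $M'$ such that $MAM'$ has at most one nonzero entry in each row and each column. (This is the usual normal form for a map of filtered vector spaces.) In the coordinates $\rho=M'(s)^{-1}r$, the ideal of the model is therefore generated by monomials
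\[
\rho_i\prod_{j\in J_i}s_j .
\]
Here the $\rho_i$ are distinct coordinates, and each $J_i$ is an interval of passages, possibly empty. We discard generators which are zero. The stratum is defined by $\tau=0$ and by $\rho_i=0$ for the $i$ with $J_i=\emptyset$.

The cokernel of $A_{j-1,j-1}$ has a basis indexed by the abelian vertices of level $j-1$ which are not the lower end of any edge. These are the holomorphic vertices. The block $A_{j-1,j}$ induces a map
\[
\ker A_{jj}\to\operatorname{coker}A_{j-1,j-1},
\]
which is $r\mapsto R_j$ up to the units $\mu_w$. Its rank is the same for $A$ and for $MAM'$. Hence $R_j$ is generically nonzero on the stratum if and only if $J_i=\{j\}$ for some $i$.

\textbf{Step 2: the supports.}
The supports of the normal cone of a nonzero ideal are the centres of its Rees valuations. For a monomial ideal these are the monomial valuations given by the non-coordinate facets of the Newton polyhedron \cite[\S10.3]{SH}. Normalise such a valuation to have value $1$ on the ideal. Let $\alpha_j$ be its value on $s_j$ (or on $\tau_j$, if $s_j=0$), and $\beta_i$ its value on $\rho_i$. Then $(\alpha,\beta)$ is a vertex of the polyhedron
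\[
\alpha\geq0,\qquad\beta\geq0,\qquad\alpha(J_i)+\beta_i\geq1,
\]
where $\alpha(J)=\sum_{j\in J}\alpha_j$. At a vertex we have $\beta_i=\max(0,1-\alpha(J_i))$, and coordinates which occur in no generator have value zero.

Suppose that the centre lies in $\{\tau=0\}$, so that all $\alpha_j>0$. Then those equations $\alpha(J_i)=1$ which hold must determine $\alpha$. Otherwise we could move $\alpha$ in both directions, adjusting $\beta$ linearly.

Think of $\alpha_j$ as the distance between levels $j-1$ and $j$. Join the two levels at the ends of $J_i$ whenever $\alpha(J_i)=1$. The equations determine $\alpha$ exactly when the resulting graph on the set of levels is connected. It follows that all distances are integers, and that every passage lies in some $J_i$ with $\alpha(J_i)=1$. So $\alpha_j=1$ for all $j$, and every singleton $\{j\}$ occurs among the $J_i$.

Consequently $\beta_i=0$ unless $J_i=\emptyset$. So the centre is the whole stratum near our point, and by Step 1 this component of the stratum is obstructed.

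\textbf{Step 3: the cone over an obstructed component.}
Let $S$ be obstructed. At its generic point the $\rho_i$ with $J_i\neq\emptyset$ are units. So the ideal is generated there by the regular sequence consisting of $s_1,\dots,s_L$ and the $\rho_i$ with $J_i=\emptyset$. Hence $\overline S$ is an irreducible component of $\DRL^{\rub}$, of multiplicity $\prod_j\ell_j/k$, and the cone is a vector bundle at its generic point.

Let $h$ be the number of holomorphic vertices. Then $\#V^{\ab}-h$ of the intervals are empty. By \eqref{eq:codim} the bundle has rank $g-h+L$.

Let $x$ lie in its fibre at a general point of $S$. Along the arc of Lemma \ref{lem:W}(b), all $s_j$ vanish modulo $\epsilon^\nu$. By \eqref{eq:pairing} and \eqref{eq:fR}, for each holomorphic vertex $w$ of level $j-1$ we have
\[
\langle x,\eta_w\rangle=\pm k\,(\epsilon^{-\nu}s_j)|_{\epsilon=0}\;R_j(\eta_w).
\]
A holomorphic vertex of level $L$ has no edges, so for it $f_w=0$ and $\langle x,\eta_w\rangle=0$. Thus $x$ lies in the fibre of $\mathsf N_S$. The forms $\eta_w$ are linearly independent, so that fibre also has dimension $g-h+L$, and the two bundles agree.

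Finally, every irreducible component of $\DRL^{\rub}$ supports a component of the cone. By Step 2 it is the closure of an obstructed $S$. This proves (a).
\end{proof}

\end{document}
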